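\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[linesnumbered,boxed,noend,noline]{algorithm2e}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\GUESS}{\mathrm{GUESS}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Matrix Multiplication Reductions by Reusing Masks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gola, Shinkar and Singh proved that an algorithm for matrix multiplication over $\F_2$ that has one-sided error, and gets $51\%$ of the entries right on random inputs, can be turned into a worst case algorithm with polylogarithmic overhead. We give an elementary proof of this theorem, with no Fourier analysis, additive combinatorics, expanders or codes.

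\begin{description}
\item[Low agreement over $\F_2$]
We add random masks to the input and take a majority vote. Removing the masks requires other products, but reusing the masks makes these products smaller, so all of them fit into one dynamic program. The analysis consists of Hoeffding's inequality and a union bound. It does not need the error to be one-sided.

\item[Low agreement over any finite field]
With two standard changes to the vote, the same dynamic program handles agreement $1/|\F|+\delta$ over any fixed finite field, with overhead $\delta^{-2}$ up to logarithmic factors. This gives an elementary proof of a recent bound of Couteau, Melissaris and Sajith.
\end{description}
\end{abstract}

\section{Introduction}

How much easier does matrix multiplication become if the inputs are random, and we only ask for slightly more correct entries than guessing would give? Gola, Shinkar and Singh~\cite{GSS24} studied this question using the following measure.

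\begin{definition}
The \emph{agreement} $\agr(C,D)$ of two matrices $C,D\in\F^{n\times n}$ is the probability that $C_{i,j}=D_{i,j}$ at a uniformly random position $(i,j)$.
\end{definition}

Their main theorem~\cite[Theorem 1.3]{GSS24} concerns an algorithm over $\F_2$ with running time $T(n)$ whose expected agreement with the product of two random matrices is at least $1/2+\delta$, and which never outputs $1$ where the product has $0$. It states that there is then an algorithm with running time $\widetilde O(T(n))$ that multiplies every pair of matrices correctly with probability greater than $1-1/n$. The purpose of this paper is to give a simpler proof.

\paragraph{Low agreement over $\F_2$:}
We prove the theorem of~\cite{GSS24} in the following stronger form, which omits the hypothesis of one-sided error.

\begin{restatable}{theorem}{BINARY}\label{thm:binary}
Let $\delta>0$, and let $\ALG$ be an algorithm with running time $T(n)$ such that
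\[
\E_{A,B\in\F_2^{n\times n}}\bigl[\agr(\ALG(A,B),AB)\bigr]\ \ge\ 1/2+\delta .
\]
Then there is a randomized algorithm $\ALG^*$ with running time $O(\delta^{-6}\log^5(n)\cdot T(n))$ such that $\Pr[\ALG^*(A,B)=AB]>1-1/n$ for every $A,B\in\F_2^{n\times n}$.
\end{restatable}

The proof starts from the identity
\begin{equation}\label{eq:mask}
XY=(X+R)(Y+S)-XS-RY-RS .
\end{equation}
If the \emph{masks} $R,S$ are random, then $\ALG$ predicts each entry of the first term with advantage $\delta$, whatever $X$ and $Y$ are. If we knew the other three terms, a majority vote over $m=O(\delta^{-2}\log n)$ independent pairs of masks would give $XY$.

This looks circular, since it trades one product for $3m$ products. The way out is that \emph{the same masks can serve many inputs}. Cut $A$ into $2m$ horizontal strips, and use the same $m$ masks for all of them. Stacked together, these masks form a matrix $A'$ with half as many rows as $A$. In the same way, the masks for $B$ form a matrix $B'$ with half as many columns as $B$. All the terms that we need to subtract are blocks of $AB'$, $A'B$ and $A'B'$. We compute these products by the same method, using masks $A''$ for $A'$ and $B''$ for $B'$, and so on. After $O(\log n)$ halvings the matrices are thin enough to multiply directly, and only $O(\log^2 n)$ different products ever arise.

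\paragraph{Low agreement over any finite field:}
The next theorem is not needed for Theorem~\ref{thm:binary}. It shows that for a fixed field, the elementary method gives the bound of Couteau, Melissaris and Sajith~\cite{CMS26} up to logarithmic factors.

\begin{restatable}{theorem}{GENERAL}\label{thm:general}
Fix a finite field $\F$ of size $q$. Let $\delta>0$, and let $\ALG$ be an algorithm with running time $T(n)$ such that
\[
\E_{A,B\in\F^{n\times n}}\bigl[\agr(\ALG(A,B),AB)\bigr]\ \ge\ 1/q+\delta .
\]
Then there is a randomized algorithm $\ALG^*$ with running time $O(\delta^{-2}\log^2(2/\delta)\log^5(n)\cdot T(n))$ such that $\Pr[\ALG^*(A,B)=AB]>1-1/n$ for every $A,B\in\F^{n\times n}$.
\end{restatable}

\begin{remark}
We add three comments on Theorem~\ref{thm:binary}.
\begin{enumerate}
\item For fixed $\delta$ the running time is $\widetilde O(T(n))$, as in the statement of~\cite{GSS24}. The proof there gives the explicit overhead $2^{O(\log^3(1/\delta))}\log n$. Ours has a better dependence on $\delta$ and a higher power of $\log n$.
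\item The reduction is uniform and non-adaptive. It calls $\ALG$ only on $n\times n$ matrices, so nothing is assumed about other input sizes. We allow $\ALG$ to be randomized.
\item The calls that take part in a vote are exactly uniform and independent, for every input $A,B$. For this reason we never need to study the set of inputs on which $\ALG$ does well.
\end{enumerate}
\end{remark}

\subsection{Related work}

Blum, Luby and Rubinfeld~\cite{BLR93} used \eqref{eq:mask} to correct algorithms that are right on most inputs. Asadi, Golovnev, Gur and Shinkar~\cite{AGGS22} treated algorithms that output the whole product on a small fraction of the inputs, by combining random low-rank shifts with additive combinatorics. Hirahara and Shimizu~\cite{HS23} simplified and improved that reduction. The proof in~\cite{GSS24} builds on~\cite{AGGS22}. It uses Chang's theorem, a probabilistic Bogolyubov lemma, and a lemma on low-rank matrices hitting subspaces.

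For two-sided error at agreement $1/q+\delta$, Hirahara and Shimizu gave a non-uniform reduction~\cite{HS25a} and then a uniform one~\cite{HS25b}, based on list decoding. Shinkar and Singh~\cite{SS25} gave a simpler reduction, which uses list-decodable codes to reach the one-sided case and then invokes~\cite{GSS24}.

The closest result, and the simplest earlier approach that we know, is that of Couteau, Melissaris and Sajith~\cite{CMS26}. They obtain running time $\widetilde O((T+n^2)/\delta^2)$ over every finite field, so the existence of the reductions in our theorems is already known. Their method perturbs the input by random low-rank matrices. Fourier analysis on the space of matrices shows that this walk has a spectral gap, which amplifies the success probability on random inputs. Self-correction then passes to the worst case. Our proof needs neither the spectral estimate nor the intermediate average case algorithm.

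Several of our ingredients are borrowed. The identity \eqref{eq:mask} is from~\cite{BLR93}, and the random rotations in Lemma~\ref{lem:guess} are from~\cite{GSS24}. Masking followed by voting also underlies the conditional reductions of Vaikuntanathan and Zamir~\cite{VZ25}. There the masks are pseudorandom matrices that can be multiplied quickly, built under cryptographic assumptions by a recursion on the dimension (see also Braverman and Newman~\cite{BN25}). Using solved smaller instances to handle larger ones goes back to the self-testers of~\cite{BLR93} and to Impagliazzo and Wigderson~\cite{IW01}. Section~\ref{sec:general} uses multiplication by a random scalar, which is standard, and Rackoff's subset sums from the proof of the Goldreich--Levin theorem~\cite[Section 2.5]{Gol01}. To our knowledge, the new step is to share truly random masks between strips and to compute their products in a table.

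\subsection{Open problems}

The method suggests two questions.

\paragraph{Fewer logarithms:} Most of our calls use only a small part of the output of $\ALG$. Is there an equally elementary reduction that makes $O(\log n)$ calls for constant $\delta$?

\paragraph{Other input distributions:} Masking relies on the uniform distribution being invariant under addition. Can a similar table be used for products of random $0/1$ matrices over the integers?

\section{Preliminaries}

Rows and columns are indexed from $0$. Random choices are uniform and independent unless stated otherwise, and each call to a randomized procedure uses fresh coins. Field operations and sampling a field element or an index take unit time. We assume $n\ge2$, and $T(n)\ge n^2$ since $\ALG$ writes $n^2$ entries.

The only outside result needed for Theorem~\ref{thm:binary} is the following.

\begin{lemma}[Hoeffding~\cite{Hoe63}]\label{lem:hoeffding}
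If $Z_1,\dots,Z_m\in[-1,1]$ are independent and each has expectation at least $\gamma>0$, then $\Pr[Z_1+\dots+Z_m\le0]\le e^{-\gamma^2m/2}$.
\end{lemma}

We will apply $\ALG$ to strips of matrices, and we need its advantage to hold at every position. Padding and rotating takes care of both.

\begin{lemma}\label{lem:guess}
Let $\alpha=\E_{A,B\in\F^{n\times n}}[\agr(\ALG(A,B),AB)]$. There is a procedure $\GUESS$, which makes one call to $\ALG$ and takes $O(n^2)$ additional time, such that for all $r,c\le n$ and every position $(i,j)$ of an $r\times c$ matrix,
\[
\Pr_{X\in\F^{r\times n},\,Y\in\F^{n\times c}}\bigl[\GUESS(X,Y)_{i,j}=(XY)_{i,j}\bigr]=\alpha .
\]
\end{lemma}

\begin{proof}
Append random rows to $X$ and random columns to $Y$ to make them $n\times n$. For random $\pi,\sigma\in\mathbb Z_n$, rotate the rows of the first matrix by $\pi$ and the columns of the second by $\sigma$. The resulting matrices $\widetilde X,\widetilde Y$ satisfy $(\widetilde X\widetilde Y)_{i+\pi,j+\sigma}=(XY)_{i,j}$, with indices modulo $n$. Call $\ALG$ once, and output $\ALG(\widetilde X,\widetilde Y)_{i+\pi,j+\sigma}$ at each position $(i,j)$.

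The pair $(\widetilde X,\widetilde Y)$ is uniform for every value of $(\pi,\sigma)$. Hence $(i+\pi,j+\sigma)$ is a uniform position, independent of this pair, and $\ALG$ is correct there with probability $\alpha$.
\end{proof}

\section{Low Agreement over \texorpdfstring{$\F_2$}{F2}}\label{sec:binary}

This section proves our first theorem, which we recall.

\BINARY*

\subsection{Computing the table of products}

Let $m=\lceil \ln(16n^3)/(2\delta^2)\rceil$. If $m\ge n$, we multiply directly in time $O(n^3)=O(mn^2)$. Otherwise, let $\ell\ge1$ be the integer with $n\le m2^\ell<2n$, and run Algorithm~\ref{alg:table}. A \emph{strip} is a block of consecutive rows of a left factor, or of consecutive columns of a right factor. The strips below have at most $2^{\ell-1}<n/m$ rows or columns, so $\GUESS$ applies to them.

\begin{algorithm}[H]
\caption{The worst case algorithm $\ALG^*$}\label{alg:table}
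\KwIn{$A,B\in\F^{n\times n}$}
\KwOut{$AB$}

Pad $A$ with zeros to $A^{(\ell)}\in\F^{m2^\ell\times n}$, and pad $B$ with zeros to $B^{(\ell)}\in\F^{n\times m2^\ell}$

For $0\le a<\ell$, sample random matrices $A^{(a)}\in\F^{m2^a\times n}$ and $B^{(a)}\in\F^{n\times m2^a}$

Compute $C^{(a,b)}=A^{(a)}B^{(b)}$ directly whenever $a=0$ or $b=0$\label{line:base}

\For{$(a,b)\in\{1,\dots,\ell\}^2$ in lexicographic order}{
    Cut $A^{(a)}$ into $2m$ strips, and $A^{(a-1)}$ into $m$ strips $R_1,\dots,R_m$, all with $2^{a-1}$ rows

    Cut $B^{(b)}$ into $2m$ strips, and $B^{(b-1)}$ into $m$ strips $S_1,\dots,S_m$, all with $2^{b-1}$ columns

    \For{each strip $X$ of $A^{(a)}$ and each strip $Y$ of $B^{(b)}$}{
        For $t=1,\dots,m$, let $V_t=\GUESS(X+R_t,Y+S_t)-XS_t-R_tY-R_tS_t$, where the last three terms are read from $C^{(a,b-1)}$, $C^{(a-1,b)}$ and $C^{(a-1,b-1)}$, respectively\label{line:votes}

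        Set the block of $C^{(a,b)}$ indexed by $X,Y$ to the entrywise majority of $V_1,\dots,V_m$\label{line:majority}
    }
}
\Return the top left $n\times n$ block of $C^{(\ell,\ell)}$
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:binary}}

Consider an entry of $C^{(a,b)}$ with $a,b\ge1$, lying at position $(i,j)$ of the block indexed by $X,Y$. Call it \emph{bad} if
\[
\GUESS(X+R_t,Y+S_t)_{i,j}\ne\bigl((X+R_t)(Y+S_t)\bigr)_{i,j}
\]
for at least half of the $m$ calls in line~\ref{line:votes}. This event does not depend on the values stored in the table.

\begin{claim}\label{claim:rare}
With probability greater than $1-1/n$, no entry is bad.
\end{claim}

\begin{proof}
Fix an entry of $C^{(a,b)}$, and condition on $A^{(a)}$ and $B^{(b)}$, which determine $X$ and $Y$. The masks $R_t,S_t$ are disjoint parts of the random matrices $A^{(a-1)},B^{(b-1)}$, so the $m$ pairs $(X+R_t,Y+S_t)$ are uniform and independent. By Lemma~\ref{lem:guess}, the calls are correct at $(i,j)$ independently, each with probability at least $1/2+\delta$. Apply Lemma~\ref{lem:hoeffding} with $Z_t=1$ for a correct call and $Z_t=-1$ otherwise. The entry is bad with probability at most $e^{-2\delta^2m}\le1/(16n^3)$.

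The table has $\bigl(\sum_{a=0}^{\ell}m2^a\bigr)^2<16n^2$ entries in total, and the claim follows by a union bound.
\end{proof}

\begin{claim}\label{claim:induction}
If no entry is bad, then $C^{(a,b)}=A^{(a)}B^{(b)}$ for all $a,b$. In particular, the output is $AB$.
\end{claim}

\begin{proof}
We use induction on $a+b$. Line~\ref{line:base} handles $a=0$ or $b=0$. For $a,b\ge1$, the three terms read from the table in line~\ref{line:votes} are correct by induction. By \eqref{eq:mask}, the vote $V_t$ then agrees with $XY$ at every position where the $t$-th call is correct. As no entry is bad, the majority is $XY$.
\end{proof}

\paragraph{Running time:}
Line~\ref{line:base} computes $2\ell+1$ products, each in time $O(mn^2)$. The main loop makes $\ell^2\cdot(2m)^2\cdot m$ calls to $\ALG$, with $O(n^2)$ additional work per call. The total is $O(\ell^2m^3\,T(n))=O(\delta^{-6}\log^5(n)\cdot T(n))$. Together with the two claims, this proves Theorem~\ref{thm:binary}. \qed

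\section{Low Agreement over Any Finite Field}\label{sec:general}

We now keep the table and change only the vote. A random scalar spreads the errors evenly over the wrong values, and subset sums produce many votes from few masks.

\GENERAL*

\begin{proof}
Let $k$ be the least integer with $N:=2^k-1\ge4q/\delta^2$, let $g=\lceil8\ln(16n^3)\rceil$, and let $m=gk$. Proceed as in Section~\ref{sec:binary} with this $m$, replacing lines~\ref{line:votes} and~\ref{line:majority} as follows. Split $\{1,\dots,m\}$ into $g$ groups of size $k$. For each nonempty subset $I$ of a group, put $R_I=\sum_{t\in I}R_t$ and $S_I=\sum_{t\in I}S_t$, sample $\lambda_I\in\F\setminus\{0\}$, and let
\[
V_I=\lambda_I^{-1}\,\GUESS\bigl(\lambda_I(X+R_I),\,Y+S_I\bigr)-XS_I-R_IY-R_IS_I .
\]
The last three terms are sums of blocks read from $C^{(a,b-1)}$, $C^{(a-1,b)}$ and $C^{(a-1,b-1)}$. Each group takes the entrywise plurality of its $N$ votes. The block of $C^{(a,b)}$ is the entrywise majority of the $g$ results, with an arbitrary value where there is no majority.

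\paragraph{Correctness:}
Fix an entry of $C^{(a,b)}$, at position $(i,j)$ of the block indexed by $X,Y$, and condition on $A^{(a)}$ and $B^{(b)}$. Let
\[
e_I=\Bigl(\lambda_I^{-1}\,\GUESS\bigl(\lambda_I(X+R_I),\,Y+S_I\bigr)-(X+R_I)(Y+S_I)\Bigr)_{i,j}.
\]
Say that a group \emph{fails} if some nonzero value occurs at least as often as $0$ among its errors $e_I$. Call the entry \emph{bad} if at least half of the groups fail. When the terms read from the table are correct, $(V_I)_{i,j}=(XY)_{i,j}+e_I$, so the induction in Claim~\ref{claim:induction} still applies. It remains to bound the probability that the entry is bad.

The input to $\GUESS$ is uniform and independent of $\lambda_I$, and $e_I$ is the error of that call multiplied by $\lambda_I^{-1}$. By Lemma~\ref{lem:guess}, we have $\Pr[e_I=0]=\alpha\ge1/q+\delta$, while $\Pr[e_I=z]=(1-\alpha)/(q-1)\le1/q$ for each $z\ne0$.

The errors in a group are pairwise independent. Indeed, for distinct $I,J$ we may assume that there is some $t\in I\setminus J$, and then $(R_I,S_I)$ is uniform even after all masks other than $R_t,S_t$ are fixed. For $z\ne0$, the variables $Z_I=\mathbf 1[e_I=0]-\mathbf 1[e_I=z]$ have mean at least $\delta$ and variance at most $1$. Chebyshev's inequality gives
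\[
\Pr\Bigl[\sum_I Z_I\le0\Bigr]\le\frac{1}{\delta^2N}\le\frac1{4q}.
\]
Summing over $z$, a group fails with probability at most $1/4$. Different groups are independent, so by Lemma~\ref{lem:hoeffding} with $\gamma=1/2$ the entry is bad with probability at most $e^{-g/8}\le1/(16n^3)$. We finish with the union bound from Claim~\ref{claim:rare}.

\paragraph{Running time:}
The number of calls to $\ALG$ is $\ell^2(2m)^2gN=O(\delta^{-2}\log^2(2/\delta)\log^5 n)$. Each vote sums $O(k)$ strips with at most $n^2/m$ entries each, and $O(k^2)$ blocks with at most $(n/m)^2$ entries each. Since $k\le m$, this takes $O(n^2)$ time per call. The direct multiplications also fit within the stated bound.
\end{proof}

\end{document}
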